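\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}

\title[Keller--Segel models without radial symmetry]{Uniqueness and non-uniqueness of stationary states for Keller--Segel type models without radial symmetry}
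\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study aggregation-diffusion equations with diffusion exponent $m$, a homogeneous attractive kernel of degree $k$ and a quadratic confinement, without rotation invariance. For $0\le k<2$ and $1-k/N\le m\le1$ there is at most one stationary state of each mass, and it minimises the free energy. This holds in every harmonic trap and for anisotropic kernels with non-positive Fourier transform. For $k>0$ it also holds without confinement, up to translations. For $k<0$ the conclusion is false. With Newtonian attraction in dimension $N\ge3$ and any $m\ge 2-2/N$, an elongated trap has two different ground states of the same mass. In the fair-competition regime, uniqueness therefore holds in all harmonic traps if and only if $k\ge0$. The main tool is a comparison principle in Fourier variables, which takes the place of the comparison of radial mass distributions.
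\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equilibria of
\begin{equation}\label{eq:KS}
\partial_t\rho=\Delta\rho^m+\nabla\cdot\big(\rho\,\nabla W*\rho\big)+\nabla\cdot(\rho\,Ax),\qquad t>0,\quad x\in\R^N,\quad N\ge2 .
\end{equation}
Here $A$ is a non-negative symmetric matrix and $W$ is an attractive kernel of degree $k\in(-N,2)$. The basic example is $W_k(x)=|x|^k/k$, with $W_0(x)=\log|x|$. The equation conserves the mass $M=\int\rho$ and dissipates the free energy
\[
\mF[\rho]=\int U_m(\rho)\,dx+\frac12\iint W(x-y)\rho(x)\rho(y)\,dxdy+\int V\rho\,dx,\qquad V(x)=\tfrac12x\cdot Ax,
\]
where $U_m(\rho)=\rho^m/(m-1)$ for $m\ne1$ and $U_1(\rho)=\rho\log\rho$. The first two terms scale in the same way when $m$ equals
\[
m_c:=1-\frac kN .
\]
As in \cite{CCH1}, we call $m=m_c$ the \emph{fair-competition regime} and $m>m_c$ the \emph{diffusion-dominated regime}.

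For $k<1$ the interaction energy is neither convex nor displacement convex. Uniqueness of stationary states is nevertheless known in many cases with $m\ge m_c$, when $W=W_k$ and $A$ is a multiple of the identity. The proofs first reduce the problem to radial densities. This leaves open whether uniqueness comes from the strength of the diffusion or from the symmetry. We show that the answer depends on the sign of $k$.

\subsection{Literature Review}
For radial kernels and $m>1$, stationary states are radially decreasing \cite{CHVY,CHMV}. Uniqueness among radial states was obtained for the Newtonian kernel by comparing mass distributions \cite{KY}, and for the logarithmic kernel in dimensions one and two by optimal transport \cite{CC}. Our starting point is the work of Calvez, Carrillo and Hoffmann \cite{CCH}. For $-N<k\le2-N$, $m\ge m_c$ and $A\in\{0,I\}$, they prove that a radial stationary state minimises the energy, and they deduce uniqueness. They also point out that their method depends on radial symmetry. The same is true of the approach through the fractional plasma equation \cite{CGHMV}, and of the theorem of \cite{DYY} on general attractive kernels with $m\ge2$.

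For $k>0$, $m<1$ and $A=0$, minimising $\mF$ amounts to a reverse Hardy--Littlewood--Sobolev (HLS) inequality \cite{CDDFH}. Uniqueness of its optimisers is proved there in ranges where the energy has a convexity property.

Without symmetry, the classical uniqueness results rest on convexity or on a weak interaction. Displacement convexity \cite{McCann} covers convex kernels with $m\ge1-1/N$; see \cite{GH} for criteria of the second kind. Anisotropic homogeneous kernels whose Fourier transform has a sign have been much studied in the repulsive case \cite{CMMRSV,CS,CGPS}, where this sign makes the energy convex. In the attractive case the same sign makes the interaction energy concave.

\subsection{Main Results}
Let $\omega(x)$ be $|x|^k$ if $k>0$, $\log(1+|x|)$ if $k=0$, and $0$ if $k<0$. We work in the energy space
\[
\mY_M:=\Big\{\rho\in L^1_+(\R^N):\ \int\rho=M,\quad \int|U_m(\rho)|+\int(V+\omega)\rho<\infty\Big\}.
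\]
A minimiser of $\mF$ in $\mY_M$ is called a \emph{ground state}.

\begin{definition}\label{def:stat}
A \emph{stationary state} of mass $M$ is a density $\rho\in\mY_M\cap L^\infty$ such that, for some constant $C$,
\[
U_m'(\rho)+W*\rho+V\ge C\quad\text{a.e.},\qquad\text{with equality a.e.\ on }\{\rho>0\}.
\]
\end{definition}

For $k>1-N$ the function $W*\rho$ is $C^1$, and the definition implies $\nabla\rho^m=-\rho\nabla(W*\rho+V)$. For $m\le1$ the converse holds too. Indeed, this identity gives $|\nabla\rho^m|\le C\rho^m$ locally, so $\rho$ cannot vanish and the identity can be integrated.

\begin{definition}
For $0\le k<2$, a kernel $W$ is \emph{admissible of degree $k$} if it is locally Lipschitz on $\R^N\setminus\{0\}$ and
\[
W(x)=\int_{\Sph}\frac{|\theta\cdot x|^k}{k}\,d\sigma(\theta)\quad(k>0),\qquad W(x)=\int_{\Sph}\log|\theta\cdot x|\,d\sigma(\theta)\quad(k=0),
\]
where $\sigma$ is a finite non-negative measure whose support spans $\R^N$.
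\end{definition}

The sign of $\sigma$ says that $\hat W\le0$ away from the origin. Up to additive constants, the class contains $W_k$, the kernels $\|x\|_{\ell^p}^k$ with $1\le p\le 2$ and $0<k\le p$, and the planar kernels $\log|x|+\alpha x_1^2/|x|^2$ with $|\alpha|\le1$ from \cite{CMMRSV}. The anisotropy need not be small.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $W$ be admissible of degree $k\in[0,2)$ and let $m_c\le m\le1$. Let $A\ge0$, with $A>0$ if $k=0$. Then for every $M>0$, equation \eqref{eq:KS} has at most one stationary state of mass $M$, up to translations along $\ker A$.
\end{theorem}

For $k>0$, set
\begin{equation}\label{eq:D}
D:=\frac{\rank A}{2}+\frac{\dim\ker A}{k}.
\end{equation}

\begin{theorem}[Sharp Functional Inequality]\label{thm:ineq}
In the setting of Theorem~\ref{thm:unique}, a stationary state $\bar\rho$ of mass $M$ exists exactly in the following cases:
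\begin{enumerate}[(a)]
\item $m<1$ and $m/(1-m)>D$;
\item $m=1$ and $k>0$;
\item $m=1$, $k=0$ and $M\sigma(\Sph)<2N$.
\end{enumerate}
In these cases $\mF[\rho]\ge\mF[\bar\rho]$ for all $\rho\in\mY_M$, with equality only for the translates of $\bar\rho$ along $\ker A$.
\end{theorem}

Take $A=0$ and optimise $\mF$ over dilations. It follows that for $0<k<2$ and $N/(N+k)<m<1$, the sharp anisotropic reverse HLS inequality
\[
\iint W(x-y)\rho(x)\rho(y)\,dxdy\ \ge\ C\,\|\rho\|_1^{2-\kappa}\|\rho\|_m^{\kappa},\qquad \kappa=\frac{km}{N(1-m)},
\]
has exactly one optimiser up to translations, dilations and multiples.

For singular kernels the situation is the opposite, even if the kernel itself is radial.

\begin{theorem}[Non-uniqueness]\label{thm:non}
Let $W=W_k$ with $-N<k<0$, and let $m\ge m_c$ satisfy
\begin{equation}\label{eq:cond}
\min\{1,|k|\}\Big(\frac1{m-1}+\frac N2\Big)>1+\frac{|k|}2 .
\end{equation}
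Let $A=\mathrm{diag}(1,\dots,1,\eps)$ with $\eps>0$ small enough. Then there are masses $0<M_*<M_1$ such that
\begin{enumerate}[(i)]
\item there are two different ground states of mass $M_*$;
\item there are at least two stationary states of each mass $M\in[M_*,M_1)$.
\end{enumerate}
If $m=m_c$, then $M_1$ is the critical mass, so all these masses are subcritical.
\end{theorem}

Condition \eqref{eq:cond} holds for $m=m_c$ and every $k\in(-N,0)$. It also holds for every $m>1$ if $2-N\le k\le-1$, which includes Newtonian attraction in all dimensions $N\ge3$. Thus the theorem of \cite{CCH} does not survive when the drift $x$ is replaced by $Ax$. In the fair-competition regime we obtain a dichotomy.

\begin{corollary}
Let $W=W_k$ with $-N<k<2$, and let $m=m_c$. Equation \eqref{eq:KS} has at most one stationary state for every $A>0$ and every mass if and only if $k\ge0$.
\end{corollary}

Some diffusion-dominated cases are not settled here. They include $m>1$ with $0\le k<1$, the exponents excluded by \eqref{eq:cond}, and anisotropic kernels of negative degree without confinement.

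\subsection{Strategy of Proof}
\begin{itemize}
\item We regard $\rho$ as more concentrated than $\tilde\rho$ if $\hat\rho\ge|\hat{\tilde\rho}|$. Passing from a density to the Gibbs measure of its potential preserves this order. This is a correlation inequality of Ginibre type \cite{Ginibre}, in the forms found by Fr\"ohlich and Park \cite{FP} and by Messager, Miracle-Sol\'e and Pfister \cite{MMP}. We use their duplication of variables, together with a Cauchy--Schwarz argument as in \cite{RS}.
\item For $m<1$, a stationary state is a mixture of Gibbs measures over the inverse temperature, by a formula familiar in statistical physics \cite{BC}. We first freeze the law of the temperature. The virial identity then forces the stationary state to be the most concentrated solution of the frozen problem. In particular, it has a positive Fourier transform after translation.
\item Two stationary states may have different temperature laws. We show that an inequality between their entropies, as functions of the temperature, orders these laws. This orders the states after a dilation, which in turn improves the inequality between the entropies. The condition $m\ge m_c$ is what makes the last step an improvement.
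\item For $k<0$, a long thin filament has negligible interaction energy. An anisotropic HLS inequality turns this into an energy barrier between filaments and self-bound states. Local minimisation under partial confinement was used for the Schr\"odinger equation in \cite{BBJV}.
\end{itemize}

\subsection{Outline}
Section~\ref{sec:comp} contains the comparison principle. Theorems~\ref{thm:unique} and~\ref{thm:ineq} are proved in Section~\ref{sec:unique}, and Theorem~\ref{thm:non} in Section~\ref{sec:non}. Two technical lemmas are proved in the appendices.

\section{A comparison principle in Fourier variables}\label{sec:comp}

We write $\hat\rho(\xi)=\int e^{i\xi\cdot x}\rho(x)\,dx$. A \emph{potential} is a continuous function $\Phi$ with $c|x|^p-C\le\Phi\le C(1+|x|^2)$ for some $c,C,p>0$. Its Gibbs density and its entropy are
\[
G[\Phi]:=\frac{e^{-\Phi}}{\int e^{-\Phi}},\qquad H[\Phi]:=-\int G[\Phi]\log G[\Phi].
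\]
Let $\mN$ be the convex cone of functions
\begin{equation}\label{eq:N}
\Phi(x)=\tfrac12x\cdot Bx+\int(1-\cos\xi\cdot x)\,d\mu(\xi),
\end{equation}
where $B\ge0$ and $\mu$ is a non-negative measure on $\R^N\setminus\{0\}$ with $\int\min\{1,|\xi|^2\}\,d\mu<\infty$. For probability densities $\rho$ and $\tilde\rho$,
\begin{equation}\label{eq:order}
|\hat{\tilde\rho}|\le\hat\rho\quad\Longrightarrow\quad\int\Psi\rho\le\int\Psi\tilde\rho\quad\text{for all }\Psi\in\mN .
\end{equation}
For the quadratic part, use $\int(\theta\cdot x)^2\rho=\lim_{r\to0}2r^{-2}(1-\operatorname{Re}\hat\rho(r\theta))$.

Given $\Phi$ as in \eqref{eq:N}, we write $\tilde\Phi\preceq\Phi$ if, up to an additive constant,
\[
\tilde\Phi(x)=\tfrac12x\cdot\tilde Bx+\int\big(1-\cos(\xi\cdot x-\alpha(\xi))\big)\,d\tilde\mu(\xi),\qquad 0\le\tilde B\le B,\quad 0\le\tilde\mu\le\mu,
\]
for some measurable phase $\alpha$. The function $\tilde\Phi$ need not be even.

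\begin{proposition}\label{prop:comp}
Let $\tilde\Phi\preceq\Phi$ be potentials. Let $X$ and $\tilde X$ be independent, with densities $G[\Phi]$ and $G[\tilde\Phi]$. Fix $b\in\R^N$, and set $\phi(\xi)=\E e^{i\xi\cdot X}$ and $\tilde\phi(\xi)=\E e^{i\xi\cdot(\tilde X-b)}$.
\begin{enumerate}[(i)]
\item We have $|\tilde\phi|\le\phi$ and $\phi>0$.
\item For every $\theta\in\Sph$,
\[
|\phi\,\partial_\theta\tilde\phi-\tilde\phi\,\partial_\theta\phi|^2\le\E\big(\theta\cdot(\tilde X-b)\big)^2-\E(\theta\cdot X)^2\quad\text{on }\R^N.
\]
\item Suppose that $\Psi$, $\tilde\Phi-c_1\Psi$ and $\Phi-\tilde\Phi-c_2\Psi$ belong to $\mN$, with $c_1,c_2\ge0$. Then, with $\Phi_t=(1-t)\tilde\Phi+t\Phi$,
\[
H[\Phi]\le H[\tilde\Phi]-c_1c_2\int_0^1\Var_{G[\Phi_t]}(\Psi)\,dt .
\]
\end{enumerate}
\end{proposition}

All three statements follow from one positivity property.

\begin{lemma}\label{lem:pos}
The form $\langle f,g\rangle:=\E\big[f(\tilde X+X)\,g(\tilde X-X)\big]$ is symmetric and non-negative on real continuous functions of polynomial growth.
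\end{lemma}

\begin{proof}
Symmetry holds because $\Phi$ is even. Put $u=\tilde x+x$ and $v=\tilde x-x$. It suffices to show that the continuous kernel $K(u,v)=e^{-\Phi(x)-\tilde\Phi(\tilde x)}$ is positive semidefinite. Suppose first that $\mu$ is finite. Up to a constant, $\log K$ equals
\begin{align*}
&-\tfrac18u\cdot(B+\tilde B)u-\tfrac18v\cdot(B+\tilde B)v\\
&+\tfrac14u\cdot(B-\tilde B)v+\int\cos\frac{\xi\cdot(u-v)}2\,d(\mu-\tilde\mu)
+2\int\cos\frac{\xi\cdot u-\alpha}2\,\cos\frac{\xi\cdot v-\alpha}2\,d\tilde\mu .
\end{align*}
The second line is a positive semidefinite kernel, and so is its exponential by the Schur product theorem. The first line multiplies this exponential by a factor of the form $w(u)w(v)$. For general $\mu$, restrict both measures to $\{|\xi|>r\}$ and let $r\to0$. Pointwise limits preserve positive semidefiniteness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
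(i) For $\alpha\in\R$ and $g(u)=\sin\frac{\xi\cdot u-\alpha}2$,
\[
0\le2\langle g,g\rangle=\E\cos(\xi\cdot X)-\E\cos(\xi\cdot\tilde X-\alpha).
\]
Optimising in $\alpha$ gives $|\tilde\phi|\le\phi$. Next apply the lemma with $\tilde\Phi=\Phi$ and $g(u)=\cos\xi\cdot u$. Then $\langle g,1\rangle=\phi(\xi)^2$ and $\langle g,g\rangle=\phi(2\xi)$, so $\phi(2\xi)\ge\phi(\xi)^4$ by Cauchy--Schwarz. As $\phi$ is positive near the origin, it is positive everywhere.

(ii) Take $g(u)=\theta\cdot(u-b)$, $f_1(u)=\cos\xi\cdot(u-b)$ and $f_2(u)=\sin\xi\cdot(u-b)$. The left-hand side equals $\langle f_1,g\rangle^2+\langle f_2,g\rangle^2$, and the right-hand side equals $\langle g,g\rangle$. Since $\langle f_1,f_1\rangle+\langle f_2,f_2\rangle=\phi(2\xi)\le1$, the claim follows from Cauchy--Schwarz.

(iii) Let $\Psi_1,\Psi_2\in\mN$. By (i) and \eqref{eq:order}, the function $\tau\mapsto\int\Psi_2\,G[\Phi_t+\tau\Psi_1]$ is non-increasing for $\tau\ge0$. Differentiating at $\tau=0$ gives $\Cov_{G[\Phi_t]}(\Psi_1,\Psi_2)\ge0$. Hence
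\[
\frac d{dt}H[\Phi_t]=-\Cov_{G[\Phi_t]}(\Phi_t,\Phi-\tilde\Phi)\le-c_1c_2\Var_{G[\Phi_t]}(\Psi).\qedhere
\]
\end{proof}

\section{Uniqueness and the functional inequality}\label{sec:unique}

The assumptions of Theorem~\ref{thm:unique} are in force throughout this section. Dividing $\rho$ by $M$ replaces $W$ by $M^{2-m}W$ and $A$ by $M^{1-m}A$, so we take $M=1$. For $m<1$ we set
\[
a:=\frac1{1-m},\qquad\text{so that }m\ge m_c\text{ reads }a\ge N/k .
\]
We write $f\asymp g$ if $f/g$ lies between two positive constants.

Let $\nu$ be the image of $c_k\,r^{-1-k}dr\,d\sigma(\theta)$ under $(r,\theta)\mapsto r\theta$. Here $c_0=1$, and for $k>0$ we choose $c_k$ so that $W(x)=\int(1-\cos\xi\cdot x)\,d\nu$. For $0\le\phi\le1$, define
\[
\mS\phi(x):=\int(1-\cos\xi\cdot x)\,\phi(\xi)\,d\nu(\xi).
\]
If $k>0$ and $\rho$ is a probability density with a finite moment of order $k$, then
\begin{align}
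W*\rho(x)&=\int(1-|\hat\rho|)\,d\nu+\int\big(1-\cos(\xi\cdot x-\arg\hat\rho)\big)|\hat\rho|\,d\nu,\label{eq:Wrho}\\
\int\rho\,W*\rho&=\int(1-|\hat\rho|^2)\,d\nu .\label{eq:Wen}
\end{align}
In particular, $|\hat\rho|\le\phi$ implies $W*\rho\preceq\mS\phi$. In that case $\phi\ge\frac12$ near the origin. Since the support of $\sigma$ spans $\R^N$, we then have
\begin{equation}\label{eq:Sbounds}
c\min\{|x|^2,|x|^k\}\le\mS\phi(x)\le W(x)\le C|x|^k .
\end{equation}

\begin{lemma}[Characterisation of stationary states]\label{lem:char}
A stationary state $\rho$ satisfies
\begin{equation}\label{eq:mix}
\rho=\int_0^\infty G[s\Phi]\,d\pi(s),\qquad\Phi=V+W*\rho,
\end{equation}
for a probability measure $\pi$ with $\int s^jd\pi<\infty$ for all $j\ge-1$. If $m=1$, then $\pi=\delta_1$. If $m<1$, then $a-1>D$ and
\begin{equation}\label{eq:pi}
d\pi(s)=b_m\,s^{a-1}e^{sC}\Big(\int e^{-s\Phi}dx\Big)ds,
\end{equation}
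where $C<\min\Phi$ and $b_m$ depends only on $m$.
\end{lemma}

\begin{proof}
The case $m=1$ is the definition. For $m<1$ we have $\rho=(\frac{1-m}m(\Phi-C))^{-a}$, and $C<\min\Phi$ because $\rho$ is bounded. Now use $\Gamma(a)t^{-a}=\int_0^\infty s^{a-1}e^{-st}ds$. The moment $\int s^jd\pi$ is a multiple of $\int\rho^{1+j/a}$, which is finite for $j\ge-1$. Finally $\rho^m\asymp(1+V+|x|^k)^{1-a}$, and $\{V+|x|^k<t\}$ has volume $\asymp t^D$ for $t\ge1$. So $\rho^m\in L^1$ gives $a-1>D$.
\end{proof}

We call $\pi$ the \emph{mixing law} of $\rho$. The next lemma is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:virial}
\begin{enumerate}[(i)]
\item A stationary state satisfies $|\hat\rho(\xi)|\le C|\xi|^{-2}$.
\item Let $\rho$ be a bounded probability density with $\int(V+\omega)\rho<\infty$ that solves \eqref{eq:mix}, where $\int s^{-1}d\pi<\infty$. Then
\begin{equation}\label{eq:virial}
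N\int s^{-1}d\pi=2\int V\rho+\frac k2\int\rho\,W*\rho .
\end{equation}
For $k=0$ the last term is replaced by $\frac12\sigma(\Sph)$.
\end{enumerate}
\end{lemma}

We write $\tilde\pi\le\pi$ if $\int f\,d\tilde\pi\le\int f\,d\pi$ for all bounded non-decreasing $f$.

\begin{proposition}[Comparison at frozen temperatures]\label{prop:frozen}
Let $k>0$ and let $\rho$ be a stationary state with mixing law $\pi$. After a translation along $\ker A$, it satisfies $\hat\rho\ge0$ and has the following property. If $\tilde\rho$ is a probability density with a finite moment of order $k$ and
\[
\tilde\rho=\int G\big[s(\tau V+W*\tilde\rho)\big]\,d\tilde\pi(s),\qquad0\le\tau\le1,\quad\tilde\pi\le\pi,
\]
then $|\hat{\tilde\rho}|\le\hat\rho$.
\end{proposition}

\begin{proof}
Set $\phi_0=1$ and $\phi_{j+1}=\int\hat G[s(V+\mS\phi_j)]\,d\pi(s)$. We claim that $|\hat{\tilde\rho}|\le\phi_{j+1}\le\phi_j$ for every $\tilde\rho$ as in the statement, and in particular for $\tilde\rho=\rho$. Suppose that $|\hat{\tilde\rho}|\le\phi_j$. By \eqref{eq:Wrho} and Proposition~\ref{prop:comp}(i),
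\[
|\hat{\tilde\rho}|\le\int\hat G[s(V+\mS\phi_j)]\,d\tilde\pi(s).
\]
The same proposition shows that the integrand is non-decreasing in $s$, so the integral is at most $\phi_{j+1}$. It also shows that the iteration preserves order, which gives $\phi_{j+1}\le\phi_j$.

Let $\phi=\lim\phi_j$ and $\Phi^+=V+\mS\phi$. By \eqref{eq:Sbounds} and dominated convergence, $\phi$ is the Fourier transform of the even density
\[
\rho^+:=\int G[s\Phi^+]\,d\pi(s).
\]
It remains to prove that $\rho$ is a translate of $\rho^+$ along $\ker A$.

Since $0\le\Phi^+\le V+W$, we have $G[s\Phi^+]\le C(1+s^{N/k})$, so $\rho^+$ is bounded. By \eqref{eq:order}, $\int V\rho^+\le\int V\rho$ and $\int W\rho^+\le\int W\rho$. By \eqref{eq:Wrho}, $\rho^+$ therefore solves \eqref{eq:mix} with the same $\pi$ as $\rho$. Subtracting the two identities \eqref{eq:virial} and using \eqref{eq:Wen}, we obtain
\[
2\int V(\rho-\rho^+)+\frac k2\int\big(\phi^2-|\hat\rho|^2\big)\,d\nu=0 .
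\]
Both terms are non-negative, so both vanish. Thus $|\hat\rho|=\phi$ on each ray $\R_+\theta$ with $\theta\in\operatorname{supp}\sigma$.

Let $\Phi=V+W*\rho$. We have $|\hat G[s\Phi]|\le\hat G[s\Phi^+]$ for all $s$. By continuity, equality holds on these rays for every $s\in\operatorname{supp}\pi$. Fix such an $s>0$. Expanding at $\xi=0$ shows that $G[s\Phi]$ and $G[s\Phi^+]$ have the same variance in every direction $\theta\in\operatorname{supp}\sigma$.

Apply Proposition~\ref{prop:comp}(ii) to $s\Phi\preceq s\Phi^+$, with $b$ the mean of $G[s\Phi]$. The quotient of the two characteristic functions has zero derivative in a spanning set of directions, so it equals $1$. Hence $\Phi(\cdot+b)-\Phi^+$ is constant, and $\rho(\cdot+b)=\rho^+$. Finally $V(b)=\int V(\rho-\rho^+)=0$, so $b\in\ker A$.
\end{proof}

To compare different mixing laws we need estimates that are uniform in the temperature. For $k>0$, let $z$ be the orthogonal projection of $x$ onto $\ker A$, and set
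\[
\Theta(x):=V(x)+\min\{|z|^2,|z|^k\},\qquad Z_\Theta(s):=\int e^{-s\Theta}dx .
\]
Note that $\Theta\asymp V+\min\{|x|^2,|x|^k\}$. The following lemma is proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:uniform}
We have $Z_\Theta(s)\le\lambda^DZ_\Theta(\lambda s)$ for $\lambda\ge1$ and $s>0$. If $\Phi$ is a potential with $K^{-1}\Theta\le\Phi\le K\Theta$, then for all $s>0$
\[
\big|H[s\Phi]-\log Z_\Theta(s)\big|\le C,\qquad\Var_{G[s\Phi]}(sV)\ge\frac{\rank A}{C},
\]
where $C$ depends only on $K$ and $D$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:unique} for $k>0$]
Let $\rho_1,\rho_2$ be stationary states, translated as in Proposition~\ref{prop:frozen}, with mixing laws $\pi_1,\pi_2$. If $m=1$, then $\pi_1=\pi_2$, and the proposition gives $\hat\rho_1\le\hat\rho_2\le\hat\rho_1$. Let now $m<1$. By symmetry it suffices to prove $\hat\rho_2\le\hat\rho_1$. Put
\[
\Phi_i=V+\mS\hat\rho_i,\qquad Z_i(s)=\int e^{-s\Phi_i}dx,\qquad h_i(s)=H[s\Phi_i].
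\]
Then $\Phi_i$ differs from $V+W*\rho_i$ by a constant. The function $h_i$ is non-increasing, since $h_i'(s)=-s\Var_{G[s\Phi_i]}(\Phi_i)$, and
\begin{equation}\label{eq:thermo}
\frac d{ds}\,\frac{\log Z_i(s)}s=-\frac{h_i(s)}{s^2}.
\end{equation}
We study the closed set
\[
\Lambda:=\big\{\lambda\ge1:\ h_1(s)\le h_2(\lambda s)+a\log\lambda\ \text{ for all }s>0\big\}.
\]

\noindent\textbf{Step 1 ($\Lambda$ is not empty).}
Lemma~\ref{lem:virial}(i) gives $\int|\xi|^2\hat\rho_i\,d\nu<\infty$, so $\mS\hat\rho_i\le C|x|^2$. Together with \eqref{eq:Sbounds}, this shows $\Phi_i\asymp\Theta$. By Lemma~\ref{lem:uniform},
\[
h_1(s)-h_2(\lambda s)\le D\log\lambda+C .
\]
Since $a>D$, the set $\Lambda$ contains all large $\lambda$. From now on, $\lambda:=\min\Lambda$.

\smallskip
\noindent\textbf{Step 2 (The entropies order the mixing laws).}
Let $\tilde\pi$ be the image of $\pi_2$ under $s\mapsto s/\lambda$. By \eqref{eq:pi},
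\[
\frac1s\log\frac{d\pi_1}{d\tilde\pi}(s)=\frac{\log Z_1(s)-\log Z_2(\lambda s)-a\log\lambda}{s}+\text{const}.
\]
By \eqref{eq:thermo}, the derivative of this function is
\[
\frac{h_2(\lambda s)+a\log\lambda-h_1(s)}{s^2}\ge0 .
\]
So the density of $\pi_1-\tilde\pi$ is non-positive below some point and non-negative above it. Both measures have mass one, hence $\tilde\pi\le\pi_1$.

\smallskip
\noindent\textbf{Step 3 (The mixing laws order the states).}
Let $R=\lambda^{1/k}$, $\tau=\lambda^{1-2/k}\le1$ and $\tilde\rho(x)=R^{-N}\rho_2(x/R)$. By homogeneity,
\[
\tilde\Phi:=\lambda\Phi_2(\cdot/R)=\tau V+\mS\hat{\tilde\rho},\qquad\tilde\rho=\int G[s\tilde\Phi]\,d\tilde\pi(s).
\]
Proposition~\ref{prop:frozen} gives $0\le\hat{\tilde\rho}\le\hat\rho_1$. If $\lambda=1$, this is the desired inequality.

\smallskip
\noindent\textbf{Step 4 (The order of the states improves the entropy bound).}
Suppose that $\lambda>1$. By Step 3, both $\tilde\Phi-\tau V$ and $\Phi_1-\tilde\Phi-(1-\tau)V$ lie in $\mN$. Apply Proposition~\ref{prop:comp}(iii) to $s\tilde\Phi\preceq s\Phi_1$ with $\Psi=sV$. All convex combinations of $\tilde\Phi$ and $\Phi_1$ are uniformly comparable to $\Theta$. So Lemma~\ref{lem:uniform} gives, for all $s>0$,
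\[
h_1(s)\le H[s\tilde\Phi]-\delta=h_2(\lambda s)+\frac Nk\log\lambda-\delta,\qquad\delta=\frac{\tau(1-\tau)\rank A}{C}.
\]
We have $a\ge N/k$. If $A\ne0$, then $\delta>0$. If $A=0$, then $a>D=N/k$. In both cases $\frac Nk\log\lambda-\delta\le a\log\lambda'$ for some $\lambda'\in[1,\lambda)$. Since $h_2(\lambda s)\le h_2(\lambda's)$, we get $\lambda'\in\Lambda$. This contradicts the choice of $\lambda$.
\end{proof}

For $k=0$ the iteration cannot start from $\phi_0=1$, because $e^{-W}$ need not be locally integrable. We therefore freeze the high frequencies.

\begin{proof}[Proof of Theorem~\ref{thm:unique} for $k=0$]
Here $m=1$ and $A>0$. Let $\beta=\sigma(\Sph)$ and $\chi_R(\xi)=e^{-|\xi|/R}$. The kernel
\[
W^R:=\mS\chi_R=\frac12\int\log\big(1+R^2(\theta\cdot x)^2\big)\,d\sigma(\theta)
\]
satisfies $x\cdot\nabla W^R\le\beta$, and $W^R-\beta\log R$ decreases to $W$ as $R\to\infty$.

Let $\rho_1,\rho_2$ be stationary states and $\psi=\max\{|\hat\rho_1|,|\hat\rho_2|\}$. Write \eqref{eq:Wrho} for $W^R$ and let $R\to\infty$, using Lemma~\ref{lem:virial}(i). This gives $W*\rho_i\preceq\mS\psi$. By the same lemma, $E_R:=\mS((1-\chi_R)\psi)$ satisfies
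\[
\|\nabla E_R\|_\infty\le\int|\xi|(1-\chi_R)\psi\,d\nu\longrightarrow0\qquad\text{as }R\to\infty.
\]

Set $\phi_0=1$ and $\phi_{j+1}=\hat G[V+E_R+\mS(\chi_R\phi_j)]$. As before, $\psi\le\phi_{j+1}\le\phi_j$. In the limit we obtain a density
\[
\rho^R=G[\Phi^R],\qquad\Phi^R=V+E_R+\mS(\chi_R\hat\rho^R)=V+E_R+W^R*\rho^R+\text{const},
\]
with $V+W*\rho_i\preceq\Phi^R$ for $i=1,2$. Also $V\preceq\Phi^R$. Hence $\hat\rho^R\ge\hat G[V]>0$, and by \eqref{eq:order} the second moments of $\rho^R$ are bounded. Integration by parts gives
\[
N=\int x\cdot\nabla\Phi^R\,\rho^R\le2\int V\rho^R+\frac\beta2+o(1).
\]
On the other hand, \eqref{eq:virial} reads $N=2\int V\rho_i+\beta/2$. So $\int V(\rho_i-\rho^R)\le o(1)$.

Apply Proposition~\ref{prop:comp}(ii) with $b=0$, and sum over an eigenbasis of $A$ with the eigenvalues as weights. We find that $\hat\rho^R\nabla\hat\rho_i-\hat\rho_i\nabla\hat\rho^R\to0$ uniformly. Since $\hat\rho^R\ge\hat G[V]$, it follows that $\hat\rho_i/\hat\rho^R\to1$ pointwise for $i=1,2$. Hence $\rho_1=\rho_2$.
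\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
The conditions are necessary by Lemma~\ref{lem:char} and \eqref{eq:virial}. In view of Theorem~\ref{thm:unique}, it remains to show that under these conditions ground states exist and are stationary states.

Let $Q=1+V+\omega$. If $k>0$, choose a point at which $V+W*\rho$ does not exceed its $\rho$-average, and translate by the projection of this point onto $\ker A$. We may thus assume
\begin{equation}\label{eq:moment}
\int Q\rho\le C\Big(1+\int V\rho+\int\rho\,W*\rho\Big).
\end{equation}

\emph{Case (a).} As in \cite{CDDFH}, we minimise over probability measures $\mu$ with $\int Q\,d\mu<\infty$, evaluating $U_m$ on the absolutely continuous part. We have $Q^{1-a}\in L^1$ and, for every set $E$,
\[
\int_E\rho^m\le\Big(\int Q\rho\Big)^m\Big(\int_EQ^{1-a}\Big)^{1-m}.
\]
By \eqref{eq:moment}, a minimising sequence has bounded $Q$-moment. It is therefore tight, and the tails of $\int\rho^m$ are uniformly small. Since $U_m$ is convex and sublinear, $\mF$ is weakly lower semicontinuous along the sequence. So a minimiser exists.

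Let $\mu$ be any minimiser and $\Phi=V+W*\mu$. Comparing $\mu$ with $(1-t)\mu+t\mu'$ as $t\to0$ shows that $\mu$ minimises the convex functional
\[
\mu'\longmapsto\int U_m(\mu'_{ac})+\int\Phi\,d\mu' .
\]
Let $x_0$ be a minimum point of $\Phi$. From \eqref{eq:Wrho},
\[
0\le\Phi(x_0+y)-\Phi(x_0)\le\Phi(x_0+y)+\Phi(x_0-y)-2\Phi(x_0)\le2V(y)+2W(y).
\]
As $ka\ge N$, this implies $\int(\Phi-C)^{-a}\to\infty$ when $C\uparrow\min\Phi$. So $(\frac{1-m}m(\Phi-C))^{-a}$ has mass one for some $C<\min\Phi$. By strict convexity of $U_m$, this bounded density is the only minimiser of the convex functional. Hence it equals $\mu$, and $\mu$ is a stationary state.

\emph{Cases (b) and (c).} We have $\int\rho\log\rho\ge-\eta\int Q\rho-C_\eta$ for every $\eta>0$. In case (b) we combine this with \eqref{eq:moment}. In case (c) we have $W=\beta\log|x|+O(1)$ with $\beta<2N$, and we combine it with the logarithmic HLS inequality \cite{CL},
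\[
\int\rho\log\rho+N\iint\log|x-y|\,\rho(x)\rho(y)\,dxdy\ge-C .
\]
In both cases $\int\rho|\log\rho|+\int Q\rho$ is bounded along a minimising sequence, which is therefore weakly precompact in $L^1$. For lower semicontinuity, only the singularity in case (c) needs attention. Young's inequality gives
\[
\int_{B_r(x)}\log\frac1{|x-y|}\,\rho(y)\,dy\le\int_{B_r(x)}\rho\log_+\rho+Cr^{N-1}.
\]
Integrating against $\rho(x)$ and using uniform integrability, we see that the region $|x-y|<r$ contributes uniformly little as $r\to0$. So ground states exist. By the convexity argument of case (a), each of them satisfies $\rho=G[V+W*\rho]$. It is bounded because $W*\rho$ is bounded below, which in case (c) follows from the last display.
\end{proof}

\section{Non-uniqueness for singular kernels}\label{sec:non}

We now work under the assumptions of Theorem~\ref{thm:non}. Write $x=(x',x_N)$ and
\[
\mF=\mF_\eps=\mE-\frac1{2|k|}\mI+\frac\eps2\int x_N^2\rho,
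\]
where
\[
\mE[\rho]=\frac1{m-1}\int\rho^m+\frac12\int|x'|^2\rho,\qquad\mI[\rho]=\iint|x-y|^k\rho(x)\rho(y)\,dxdy .
\]
The HLS inequality in $\R^d$ \cite{LL} states that $\iint|x-y|^{-t}f(x)g(y)\le C\|f\|_q\|g\|_q$ for $0<t<d$ and $1/q=1-t/(2d)$. Since $m_c>2N/(2N+k)$, it combines with H\"older's inequality to give
\begin{equation}\label{eq:HLS}
\mI[\rho]\le C_*M^{2-m\vartheta}\Big(\int\rho^m\Big)^{\vartheta},\qquad\vartheta=\frac{m_c-1}{m-1}\le1,\quad m\vartheta<2 .
\end{equation}
For $m=m_c$ the best constant $C_*$ is attained by a bounded compactly supported density \cite{CCH1}. The critical mass $M_c$ is defined by $C_*M_c^{2-m_c}=2N$.

The exponent $\vartheta$ in \eqref{eq:HLS} is at most one. Partial confinement allows an exponent larger than one.

\begin{lemma}[Anisotropic HLS inequality]\label{lem:aHLS}
There are $\gamma>1$, $\eta>0$ and $C>0$ such that $\mI[\rho]\le CM^\eta\,\mE[\rho]^\gamma$ for all $\rho\ge0$ of mass $M$.
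\end{lemma}

\begin{proof}
Let $d=N-1$ and $\gamma(t)=\frac t{m-1}+\frac{Nt-|k|}2$. The assumption $m\ge m_c$ says that $\gamma(|k|/N)\le1$, and \eqref{eq:cond} says that $\gamma(\min\{1,|k|\})>1$. Choose $t$ slightly above the root of $\gamma(t)=1$, so that
\[
|k|/N<t<\min\{1,|k|\},\qquad\gamma:=\gamma(t)>1,\qquad\eta:=2-t-\gamma>0 .
\]
Then $0<|k|-t<d$ and $|x|^k\le|x'|^{-(|k|-t)}|x_N|^{-t}$. The HLS inequalities in $\R^d$ and in $\R$ give
\begin{equation}\label{eq:slice}
\mI[\rho]\le C\Big(\int_\R\|\rho(\cdot,x_N)\|_q^{2/(2-t)}dx_N\Big)^{2-t},\qquad\frac1q=1-\frac{|k|-t}{2d}.
\end{equation}

For $f\ge0$ on $\R^d$, let $n=\int f$, $S=\int f^m$ and $P=\int|x'|^2f$. H\"older's inequality gives
\[
\|f\|_q\le n^{1-mb}S^{b},\qquad b=\frac{|k|-t}{2d(m-1)}<\frac1m .
\]
Optimising $n\le CS^{1/m}r^{d(m-1)/m}+P/r^2$ in $r$ gives
\[
1\le Cn^{-1-mp}S^pP,\qquad p=\frac2{d(m-1)}.
\]
Raise this to the power $(Nt-|k|)/4$ and multiply by the previous bound. The result is
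\[
\|f\|_q\le C\,n^{\eta/2}\,S^{\frac t{2(m-1)}}\,P^{\frac{Nt-|k|}4}.
\]
The three exponents add up to $(2-t)/2$, and the last two add up to $\gamma/2$. Insert this in \eqref{eq:slice} and apply H\"older's inequality in $x_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
\textbf{Step 1 (The range of masses).}
If $m=m_c$, set $M_1=M_c$ and $J=(0,M_1)$. If $m>m_c$, consider the uniform density of mass $M=LR^{2+|k|}$ on the ball $B_R$. It satisfies
\[
\frac{\mF_0}{MR^2}=c_1L^{m-1}R^{(2+|k|-N)(m-1)-2}+c_2-c_3L
\]
with positive constants $c_i$. The power of $R$ is negative by \eqref{eq:cond}. Taking first $L$ and then $R$ large, we get $\mF_0<0$. Let $M_1$ be the mass of this density and $J=(0,M_1]$. For small $\eps$ we then have $\inf_{\mY_{M_1}}\mF_\eps<0$.

\smallskip
\noindent\textbf{Step 2 (An energy barrier).}
By Lemma~\ref{lem:aHLS}, there is $e_0>0$, independent of $\eps$, such that
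\begin{equation}\label{eq:barrier}
\mF_\eps[\rho]\ge\frac12\mE[\rho]+\frac\eps2\int x_N^2\rho\qquad\text{whenever }M\le M_1\text{ and }\mE[\rho]\le e_0 .
\end{equation}
Call $\rho$ \emph{dilute} if $\mE[\rho]\le e_0$, and \emph{dense} if $\mE[\rho]\ge e_0$. Let $\rho_0$ be the uniform density of mass $M_1$ on a cylinder $\{|x'|<r,\ |x_N|<\ell\}$. Taking first $r$ small and then $\ell$ large, we get $\mE[\rho_0]<e_0/4$. Fix $\eps$ so small that Step 1 applies and
\begin{equation}\label{eq:fil}
\mF_\eps\Big[\frac M{M_1}\rho_0\Big]<\frac{e_0}4\qquad\text{for all }M\in J .
\end{equation}
By \eqref{eq:barrier}, a dilute density with $\mF_\eps<e_0/4$ has $\mE<e_0/2$. In particular, no ground state is both dilute and dense.

\smallskip
\noindent\textbf{Step 3 (Compactness).}
By \eqref{eq:HLS}, a bound on $\mF_\eps$ gives a bound on $\int\rho^m+\int|x|^2\rho$, locally uniformly in $M\in J$. A sequence with such bounds has a subsequence converging weakly in $L^1\cap L^m$. Along it $\mI$ converges. Indeed $m>2N/(2N+k)$, so by Young's convolution inequality the region $|x-y|<r$ contributes uniformly little as $r\to0$. The other terms of $\mF_\eps$ are lower semicontinuous. Hence for each $M\in J$ there is a ground state, and there is a minimiser among the dilute densities.

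Let $\rho_j$ be ground states with masses $M_j\to M\in J$. Comparison with multiples of a ground state of mass $M$ shows that any weak limit is a ground state and that the energies converge. Each lower semicontinuous term then converges, so $\mE$ passes to the limit. Therefore the sets
\[
J_1=\{M\in J:\text{some ground state is dilute}\},\quad J_2=\{M\in J:\text{some ground state is dense}\}
\]
are closed in $J$. They cover $J$.

\smallskip
\noindent\textbf{Step 4 (The transition).}
As $M\to0$, \eqref{eq:HLS} gives $\mI\le o(1)(1+\mE)$. By \eqref{eq:fil}, all small masses belong to $J_1$.

We claim that masses near $M_1$ do not belong to $J_1$. If $m>m_c$, ground states of mass $M_1$ have negative energy. So $M_1\notin J_1$ by \eqref{eq:barrier}, and $J_1$ is closed.

If $m=m_c$, let $\rho_c$ be an optimiser of \eqref{eq:HLS} of mass $M_c$. Test $\mF_\eps$ with $\frac M{M_c}R^N\rho_c(Rx)$, and let first $M\uparrow M_c$ and then $R\to\infty$. This shows that the ground state energy tends to $0$ as $M\uparrow M_c$. On the other hand, the right-hand side of \eqref{eq:barrier} has a positive lower bound for $M\ge M_c/2$, because $M\le C\|\rho\|_m+\int|x|^2\rho$. The claim follows.

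Thus $M_*:=\max J_1$ is less than $M_1$, and $[M_*,M_1)\subset J_2$. At the mass $M_*$ there are a dilute and a dense ground state, which proves (i). For every $M\in[M_*,M_1)$ there is a dense ground state, and there is a minimiser among the dilute densities. The latter has $\mE<e_0/2$ by Step 2, so the two are different.

\smallskip
\noindent\textbf{Step 5 (Both densities are stationary states).}
Let $\rho$ be either of them. For bounded compactly supported $\tilde\rho$ of mass $M$ and small $t>0$, the density $(1-t)\rho+t\tilde\rho$ is a competitor, since the constraint on $\mE$ is not active. Hence
\[
\frac m{m-1}\rho^{m-1}=(C-V-W_k*\rho)_+
\]
for some constant $C$. It remains to see that $\rho$ is bounded. If $\rho\in L^q$ with $1<q<N/(N+k)$, this equation and the HLS inequality give $\rho\in L^{\tilde q}$, where
\[
\frac1{\tilde q}=\frac1{m-1}\Big(\frac1q-\frac{N+k}N\Big).
\]
Start from $q=m$. Since $m>2N/(2N+k)$, each step lowers $1/q$ by at least a fixed amount. If the endpoint $q=N/(N+k)$ occurs, we first decrease $q$ slightly. After finitely many steps $q>N/(N+k)$. Then $W_k*\rho$ is bounded, and so is $\rho$. This proves (ii).
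\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:virial}}\label{app:A}

By homogeneity $|\nabla W|\le C|x|^{k-1}$, which is locally integrable. So $\Phi=V+W*\rho$ is $C^1$, and $|\nabla W*\rho|\le C(1+|x|)^{(k-1)_+}$.

(i) It suffices to show that $\rho\in W^{2,1}$. Write $\rho=f(\Phi)$, and suppose first that $m<1$. Then $1+\Phi\asymp1+V+|x|^k$, so $|\nabla\Phi|^2\le C(1+\Phi)$ because $k<2$. Also $|f^{(j)}(\Phi)|\le C\rho\,(1+\Phi)^{-j}$ for $j=1,2$. Hence $|\nabla\rho|\le C\rho$. It follows that $D^2\Phi=A+\nabla W*\nabla\rho$ is bounded by $C(1+\Phi)$, and so $|D^2\rho|\le C\rho$. If $m=1$, then $\rho$ decays faster than any power, and the same two steps show that $\nabla\rho$ and $D^2\rho$ do too.

(ii) For $\zeta\in C_c^1(\R^N;\R^N)$ we have $s^{-1}\int G[s\Phi]\,\nabla\cdot\zeta=\int\zeta\cdot\nabla\Phi\,G[s\Phi]$. Set $P=\int s^{-1}G[s\Phi]\,d\pi\in L^1$. Integrating against $\pi$ and symmetrising, we get
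\[
\int P\,\nabla\cdot\zeta=\int\zeta\cdot Ax\,\rho+\frac12\iint(\zeta(x)-\zeta(y))\cdot\nabla W(x-y)\,\rho(x)\rho(y)\,dxdy .
\]
Take $\zeta(x)=x\chi(x/R)$, where $\chi$ is a cut-off equal to one near the origin. These fields are uniformly Lipschitz, so the last integrand is dominated by $C|x-y|^k\rho(x)\rho(y)$. Let $R\to\infty$, and use that $x\cdot\nabla W$ equals $kW$ for $k>0$ and $\sigma(\Sph)$ for $k=0$. \qed

\section{Proof of Lemma~\ref{lem:uniform}}\label{app:B}

Let $T$ act as $\lambda^{1/2}$ on $(\ker A)^\perp$ and as $\lambda^{1/k}$ on $\ker A$. Then $\det T=\lambda^D$ and $\Theta(Tx)\ge\lambda\Theta(x)$. A change of variables gives $Z_\Theta(s)\le\lambda^DZ_\Theta(\lambda s)$.

Consequently $Z(s):=\int e^{-s\Phi}$ lies between $K^{-D}Z_\Theta(s)$ and $K^DZ_\Theta(s)$. Since $te^{-t}\le2e^{-t/2}$,
\[
0\le H[s\Phi]-\log Z(s)=\int s\Phi\,G[s\Phi]\le\frac{2Z(s/2)}{Z(s)}\le C .
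\]
This proves the entropy estimate. Next, $G[s\Phi]\ge K^{-2D}G[Ks\Theta]$. Under $G[Ks\Theta]$, the variable $2KsV$ has the chi-squared law with $\rank A$ degrees of freedom. Therefore
\[
\Var_{G[s\Phi]}(sV)\ge K^{-2D}\Var_{G[Ks\Theta]}(sV)=\frac{\rank A}{2K^{2D+2}} .
\]
This proves the variance estimate. \qed

\begin{thebibliography}{99}

\bibitem{BC} C. Beck and E. G. D. Cohen. Superstatistics. \emph{Physica A} 322 (2003).

\bibitem{BBJV} J. Bellazzini, N. Boussa\"id, L. Jeanjean and N. Visciglia. Existence and stability of standing waves for supercritical NLS with a partial confinement. \emph{Comm. Math. Phys.} 353 (2017).

\bibitem{CC} V. Calvez and J. A. Carrillo. Refined asymptotics for the subcritical Keller--Segel system and related functional inequalities. \emph{Proc. Amer. Math. Soc.} 140 (2012).

\bibitem{CCH1} V. Calvez, J. A. Carrillo and F. Hoffmann. Equilibria of homogeneous functionals in the fair-competition regime. \emph{Nonlinear Anal.} 159 (2017).

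\bibitem{CCH} V. Calvez, J. A. Carrillo and F. Hoffmann. Uniqueness of stationary states for singular Keller--Segel type models. \emph{Nonlinear Anal.} 205 (2021); arXiv:1905.07788.

\bibitem{CL} E. Carlen and M. Loss. Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$. \emph{Geom. Funct. Anal.} 2 (1992).

\bibitem{CDDFH} J. A. Carrillo, M. G. Delgadino, J. Dolbeault, R. L. Frank and F. Hoffmann. Reverse Hardy--Littlewood--Sobolev inequalities. \emph{J. Math. Pures Appl.} 132 (2019).

\bibitem{CGPS} J. A. Carrillo, R. Guimar\~aes, D. Padilla-Garza and R. Shu. A variational approach to an anisotropic nonlocal porous medium equation with drift. arXiv:2611.24677.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao. Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics. \emph{Invent. Math.} 218 (2019).

\bibitem{CHMV} J. A. Carrillo, F. Hoffmann, E. Mainini and B. Volzone. Ground states in the diffusion-dominated regime. \emph{Calc. Var. Partial Differential Equations} 57 (2018).

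\bibitem{CMMRSV} J. A. Carrillo, J. Mateu, M. G. Mora, L. Rondi, L. Scardia and J. Verdera. The ellipse law: Kirchhoff meets dislocations. \emph{Comm. Math. Phys.} 373 (2020).

\bibitem{CS} J. A. Carrillo and R. Shu. Global minimizers of a large class of anisotropic attractive-repulsive interaction energies in 2D. arXiv:2202.09237.

\bibitem{CGHMV} H. Chan, M. d. M. Gonz\'alez, Y. Huang, E. Mainini and B. Volzone. Uniqueness of entire ground states for the fractional plasma problem. \emph{Calc. Var. Partial Differential Equations} 59 (2020).

\bibitem{DYY} M. G. Delgadino, X. Yan and Y. Yao. Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations. \emph{Comm. Pure Appl. Math.} 75 (2022).

\bibitem{FP} J. Fr\"ohlich and Y. M. Park. Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems. \emph{Comm. Math. Phys.} 59 (1978).

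\bibitem{GH} P. Gervais and M. Herda. Well-posedness and long-time behavior for self-consistent Vlasov--Fokker--Planck equations with general potentials. arXiv:2408.16468.

\bibitem{Ginibre} J. Ginibre. General formulation of Griffiths' inequalities. \emph{Comm. Math. Phys.} 16 (1970).

\bibitem{KY} I. Kim and Y. Yao. The Patlak--Keller--Segel model and its variations: properties of solutions via maximum principle. \emph{SIAM J. Math. Anal.} 44 (2012).

\bibitem{LL} E. H. Lieb and M. Loss. \emph{Analysis}, second edition. American Mathematical Society, 2001.

\bibitem{McCann} R. J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997).

\bibitem{MMP} A. Messager, S. Miracle-Sol\'e and C. Pfister. Correlation inequalities and uniqueness of the equilibrium state for the plane rotator ferromagnetic model. \emph{Comm. Math. Phys.} 58 (1978).

\bibitem{RS} O. Regev and N. Stephens-Davidowitz. An inequality for Gaussians on lattices. \emph{SIAM J. Discrete Math.} 31 (2017).

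\end{thebibliography}
\end{document}
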